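\documentclass[10pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\KK}{\mathrm{Kum}^2(A)}
\newcommand{\KN}{\mathrm{Kum}^{2,3}(A)}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ker}{Ker}

\title{The Kummer fourfold of a trivector\\ and kernels of skew forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A general alternating trivector in nine variables defines an abelian surface. Benedetti, Manivel and Tanturri realized the Kummer fourfold, the Hilbert square and the nested Kummer fourfold of this surface as zero loci in flag varieties. We give a short proof of their theorem. Each flag is reconstructed from a finite subscheme of the surface by taking kernels of skew forms, and the Kummer condition follows from the rigidity of abelian varieties. The proof needs no orbit classification, no characteristic classes and no computer calculation.
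\end{abstract}

\section{Introduction}

Coble \cite{Co} found that the Jacobian of a genus two curve, embedded in $\PP^8$ by theta functions of order three, is the singular locus of a cubic. Gruson, Sam and Weyman \cite{GSW} obtained this configuration from a single tensor. If $V_9$ is a complex vector space of dimension nine and $\omega\in\wedge^3V_9$ is general, the points of $\PP(V_9^\vee)$ at which the contraction of $\omega$ has rank at most four form an abelian surface $A$, with no preferred origin. The construction was developed in \cite{GS} and \cite{RS}.

Benedetti, Manivel and Tanturri then discovered that three fourfolds parametrizing finite subschemes of $A$ are cut out by $\omega$ in flag varieties. The purpose of this note is to give a simple proof of their result. We write $\cU_r$ for the tautological subbundle of rank $r$ on a variety of flags in $V_9$.

\begin{theorem*}[\cite{BMT}]
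Let $\omega\in\wedge^3V_9$ be general, with associated abelian surface $A$. Consider $\omega$ as a section of each of the following quotients of the trivial bundle $\wedge^3V_9$.
\begin{itemize}
\item On $F(1,3,6,V_9)$, its zero locus $Z$ in
\[\wedge^3V_9/(\cU_1\wedge\wedge^2V_9+\cU_3\wedge\cU_6\wedge V_9+\wedge^3\cU_6)\]
is isomorphic to the generalized Kummer fourfold $\KK$.
\item On $F(1,5,7,V_9)$, its zero locus $T$ in
\[\wedge^3V_9/(\cU_1\wedge\wedge^2V_9+\wedge^2\cU_5\wedge V_9+\wedge^3\cU_7)\]
is isomorphic to $\Hilb^2(A)$.
\item On $F(1,3,5,6,7,V_9)$, its zero locus $X$ in
\[\wedge^3V_9/(\cU_1\wedge\wedge^2V_9+\cU_3\wedge\cU_5\wedge V_9+\cU_3\wedge\cU_6\wedge\cU_7+\wedge^3\cU_6)\]
is isomorphic to the nested Kummer fourfold $\KN$.
\end{itemize}
\end{theorem*}

The proof in \cite{BMT}, which is the only one we know of, relies on the classification of the $GL_8$-orbits in $\wedge^3\CC^8$ and on Kempf collapsings of their closures. It shows that $Z$ is hyper-K\"ahler by a Macaulay2 computation and the Beauville--Bogomolov decomposition, and then identifies it with $\KK$. Next it treats $X$, using the seventeen orbits of pencils of $3\times3$ matrices. The case of $T$ comes last.

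We keep from \cite[Section 5]{BMT} the maps $T\to\Hilb^2(A)$ and $Z\to\Hilb^3(A)$, the use of the absence of rational curves on $A$ to define them everywhere, and the idea of recovering the line of the flag by contracting $\omega$ twice. The rest is replaced by two observations. First, both maps are injective at \emph{every} point, because the missing members of the flag are sums of kernels of skew forms. So degenerate subschemes need no separate study, and we get $T\simeq\Hilb^2(A)$ at once (Theorem \ref{thmT}). Second, the sum of a triple coming from $Z$ depends rationally, hence affinely, on any two of its points, and by symmetry it must be constant. This gives $Z\simeq\KK$ (Theorem \ref{thmZ}), and $X$ is then the incidence variety in $T\times Z$ (Theorem \ref{thmX}).

Section \ref{facts} lists the facts we quote. The only one concerning trivectors is that $A$ is an abelian surface. The two maps are set up in Section \ref{loci}, and the Theorem is proved in Section \ref{fourfolds}. In Section \ref{law} we deduce the description of the group law given in \cite[Proposition 6.1]{BMT}. That description was recently extended by Fisher and Radi\v{c}evi\'c \cite[Theorem 2.9]{FR} to all pairs of points, within an elementary treatment of trivectors based on theta divisors. Theta divisors also underlie the projective models of $\KK$ studied in \cite{ABGR}. They will play no role here.

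\section{Standard facts}\label{facts}

\subsection{The surface of a trivector}

Let $W=V_9^\vee$, so that $\omega$ is an alternating trilinear form on $W$. For $p\in W$ we put
\[\omega_p=\omega(p,\cdot,\cdot)\in\wedge^2V_9,\qquad K_p=\Ker\omega_p\subset W.\]
Note that $p\in K_p$. By definition, $A\subset\PP(W)$ is the subscheme cut out by the $6\times 6$ Pfaffians of $\omega_p$, that is, by the equation $\omega_p^3=0$ in the exterior algebra. Thus $\dim K_p\ge5$ if $[p]\in A$, and $\dim K_p\le3$ if $[p]\notin A$.

From now on $\omega$ is general. Then $A$ is smooth and is a torsor over an abelian surface \cite[Theorem 5.5]{GSW}. We fix an arbitrary origin. We will use that $A$ contains no rational curve, and that every rational map between abelian varieties is a homomorphism followed by a translation \cite[Sections 1.2 and 4.9]{BL}.

\subsection{Hilbert schemes}

The scheme $\Hilb^n(A)$ is smooth, projective and irreducible, of dimension $2n$ \cite{Fo}. Let $s:\Hilb^n(A)\to A$ be the sum morphism. For $n=3$ its fibers are smooth irreducible fourfolds, permuted transitively by translations, and $\KK$ is any one of them \cite[Section 7]{Be}.

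The nested Hilbert scheme $\Hilb^{2,3}(A)\subset\Hilb^2(A)\times\Hilb^3(A)$, which parametrizes the pairs $\eta\subset\xi$, is smooth \cite{Ch}. The fibers of $(\eta,\xi)\mapsto s(\xi)$ are again translates of one another, so they are all smooth by generic smoothness. Any one of them is $\KN$.

\subsection{Two tools}

\begin{lemma}\label{zmt}
Let $f:Y\to Y'$ be an injective morphism between nonempty smooth complex projective schemes of the same pure dimension. If $Y'$ is irreducible, then $f$ is an isomorphism.
\end{lemma}

\begin{proof}
Each connected component of $Y$ maps onto $Y'$, so there is only one. Then $f$ is bijective, hence birational, and Zariski's main theorem applies.
\end{proof}

\begin{lemma}\label{hb}
Let $M$ be a $3\times2$ matrix of linear forms on $\PP^2$, and let $m=(m_1,m_2,m_3)$ be the vector of its signed maximal minors, so that $mM=0$. Suppose that the subscheme $\xi$ defined by $m$ contains no curve. Then $\xi$ has length three and spans $\PP^2$, and $m_1,m_2,m_3$ are linearly independent.
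\end{lemma}

\begin{proof}
The Hilbert--Burch theorem \cite[Theorem 20.15]{Ei} gives an exact sequence
\[0\to\cO(-3)^{2}\xrightarrow{M}\cO(-2)^{3}\xrightarrow{m}\cI_\xi\to0.\]
Hence $\chi(\cO_\xi)=3$, $H^0(\cI_\xi(1))=0$, and the $m_i$ form a basis of $H^0(\cI_\xi(2))$.
\end{proof}

\section{The zero loci}\label{loci}

\subsection{Dual flags}

\begin{notation}
Subscripts of vector spaces indicate dimensions. We replace a flag $V_\bullet$ in $V_9$ by the flag of annihilators $W_r=V_{9-r}^\perp$ in $W$. We will often use that $\wedge^2E=E'\wedge E$ when $E'$ is a hyperplane in $E$.
\end{notation}

Write $\omega=\sum_{i<j<k}\omega_{ijk}\,e_i\wedge e_j\wedge e_k$ in a basis adapted to $V_\bullet$. For $a\le b\le c$, the space $V_a\wedge V_b\wedge V_c$ is spanned by the monomials with $i\le a$, $j\le b$, $k\le c$. The three zero loci are therefore described by Table \ref{tab}. In its last row, the four conditions added to those of $Z$ are given by $i\in\{2,3\}$, $j=6$, $k\in\{8,9\}$.

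\begin{table}[ht]
\centering
\caption{The conditions defining $T$, $Z$ and $X$.}\label{tab}
\smallskip
\begin{tabular}{cccc}\toprule
Locus & $\omega_{ijk}=0$ whenever & Rank & Dimension of flag variety\\ \midrule
$T$ & $i\ge2,\ j\ge6,\ k\ge8$ & $24$ & $28$\\
$Z$ & $(i\ge4,\ k\ge7)$ or $(i\ge2,\ j\ge7)$ & $19+6$ & $29$\\
$X$ & either of the above holds & $25+4$ & $33$\\ \bottomrule
\end{tabular}
\end{table}

The three bundles are generated by $\wedge^3V_9$. By Bertini's theorem, \emph{each of $T$, $Z$, $X$ is either empty or smooth of pure dimension four}. In terms of dual flags, the table reads
\begin{align*}
T&=\{W_2\subset W_4\subset W_8\ :\ \omega(W_2,W_4,W_8)=0\},\\
Z&=\{W_3\subset W_6\subset W_8\ :\ \omega(W_3,W_6,W_6)=\omega(W_3,W_3,W_8)=0\},
\end{align*}
and $X$ is the closed subvariety of $T\times Z$ formed by the pairs $(t,z)$ that have the same $W_8$ and satisfy $W_2\subset W_3\subset W_4\subset W_6$.

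We need one more consequence of the generality of $\omega$:
\begin{equation}\label{stable}
\omega(U,U,W)\neq0\quad\text{for every three-dimensional subspace }U\subset W.
\end{equation}
Indeed, for a fixed $U$ the vanishing imposes $1+3\cdot6=19$ independent linear conditions on $\omega$, whereas $\Gr(3,W)$ has dimension $18$. (This is the stability condition of \cite[Proposition 2.12]{RS}.)

\subsection{Subschemes associated to a flag}

Given a hyperplane $W_8\subset W$, let $\alpha_p$ denote the restriction of $\omega_p$ to $W_8$. Let $D(W_8)\subset\PP(W)$ be the subscheme defined by $\alpha_p^2=0$. Its points are those where $\alpha_p$ has rank at most two.

\begin{lemma}\label{inA}
The scheme $D(W_8)$ is a subscheme of $A$. Conversely, if $[p]\in A$ and $W_8=\Ker\omega(p,q,\cdot)$ for some $q\in W$, then $[p]\in D(W_8)$.
\end{lemma}

\begin{proof}
Let $e\in V_9$ be an equation of $W_8$. After choosing a complement to $W_8$ we can write $\omega_p=\alpha_p+e\wedge\beta_p$, with $\beta_p$ linear in $p$. The first claim follows from the polynomial identity
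\[\omega_p^3=\alpha_p^2\wedge(\alpha_p+3e\wedge\beta_p).\]
In the second claim, $K_p$ is contained in $W_8$, hence in $\Ker\alpha_p$. So the rank of $\alpha_p$ is at most $8-5=3$, and it is even.
\end{proof}

For $t=(W_2,W_4,W_8)\in T$ and $z=(W_3,W_6,W_8)\in Z$, consider the following subschemes of $A$:
\[\eta(t)=D(W_8)\cap\PP(W_2),\qquad\xi(z)=D(W_8)\cap\PP(W_3).\]

In the first case, for $p\in W_2$ the form $\alpha_p$ descends to the four-dimensional space $W_8/W_4$. So $\eta(t)$ is defined on the line $\PP(W_2)$ by a single quadric, the Pfaffian. This quadric is nonzero because $A$ contains no line. Hence $\eta(t)$ has length two and spans $\PP(W_2)$.

In the second case, for $p\in W_3$ the form $\alpha_p$ descends to the five-dimensional space $W_8/W_3$, in which $W_6/W_3$ is isotropic. In an adapted basis its matrix is
\[\begin{pmatrix}0&M(p)\\-M(p)^{\mathsf T}&*\end{pmatrix},\]
where $M$ is a $3\times2$ matrix of linear forms on $W_3$. Two of the five $4\times4$ Pfaffians vanish, and the other three are, up to sign, the maximal minors of $M$. So $\xi(z)$ is defined by the vector of signed minors $m(p)$, which we regard as an element of $W_6/W_3$. Since $A$ contains no line and no conic, Lemma \ref{hb} applies: $\xi(z)$ has length three and spans $\PP(W_3)$. Moreover, since $mM=0$ and $\alpha_p$ has rank four outside $\xi(z)$,
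\begin{equation}\label{kernel}
(\Ker\alpha_p)/W_3=\CC\,m(p)\subset W_6/W_3\quad\text{for all }[p]\in\PP(W_3)\setminus\xi(z).
\end{equation}

Both families have constant length over a reduced base, so they are flat. They define morphisms
\[\eta:T\to\Hilb^2(A),\qquad\xi:Z\to\Hilb^3(A).\]

\subsection{The two projections of \texorpdfstring{$X$}{X}}

If $(t,z)\in X$, then $\eta(t)\subset\xi(z)$ by definition. The next lemma is a converse.

\begin{lemma}\label{overZ}
Let $z\in Z$ and let $\zeta\subset\xi(z)$ be a subscheme of length two. Then there exists $t\in T$ such that $(t,z)\in X$ and $\eta(t)=\zeta$.
\end{lemma}

\begin{proof}
Let $\PP(W_2)\subset\PP(W_3)$ be the line spanned by $\zeta$, and let $f$ be the quadratic equation of $\zeta$ on this line. The quadrics $m_i$ vanish on $\zeta$, so on $W_2$ we have $m(p)=f(p)u$ for a constant vector $u\in W_6/W_3$. This vector is nonzero since $\xi(z)$ is finite. Define $W_4$ by $W_4/W_3=\CC u$. By \eqref{kernel}, $W_4\subset\Ker\alpha_p$ for general $p\in W_2$, hence for all $p\in W_2$. Thus $t=(W_2,W_4,W_8)$ belongs to $T$, and $(t,z)\in X$. Finally $\eta(t)=\xi(z)\cap\PP(W_2)$ is defined by $f$.
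\end{proof}

The nonemptiness in the following statement is obtained from a Chern class in \cite[Proposition 3.2]{BMT}. Solving the equations directly gives connectedness as well.

\begin{lemma}\label{overT}
The fibers of $X\to T$ are nonempty and connected.
\end{lemma}

\begin{proof}
Fix $(W_2,W_4,W_8)\in T$. Any $W_3$ between $W_2$ and $W_4$ satisfies $\omega(W_3,W_3,W_8)=0$, because $\wedge^2W_3=W_2\wedge W_3$. So the fiber consists of the pairs $(W_3,W_6)$ which refine the flag and satisfy $\omega(W_3,W_6,W_6)=0$. Since $\wedge^2W_4=W_3\wedge W_4$, this equation implies
\begin{equation}\label{W6}
\omega(W_4,W_4,W_6)=0,\qquad\omega(W_2,W_6,W_6)=0.
\end{equation}

Let $S$ be the set of spaces $W_6$ between $W_4$ and $W_8$ which satisfy \eqref{W6}. Write $W_4=W_2\oplus\langle u,v\rangle$. The first condition says that $W_6$ lies in $N=W_8\cap\Ker\omega(u,v,\cdot)$. This space contains $W_4$, and $N/W_4$ has dimension three or four. So $W_6/W_4$ is a point of $\Gr(2,N/W_4)$, which in its Pl\"ucker embedding is a plane or a four-dimensional quadric. The second condition consists of two linear equations in the Pl\"ucker coordinates. Hence $S$ is a nonempty linear space or a quadric of dimension at least two. In particular it is connected.

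For $W_6\in S$, the conditions \eqref{W6} show that $\omega$ induces a linear form on the two-dimensional space $(W_4/W_2)\otimes\wedge^2(W_6/W_4)$. The equation $\omega(W_3,W_6,W_6)=0$ says that this form vanishes on the line defined by $W_3/W_2$. The solutions $W_3$ form a point or a projective line. Our fiber therefore maps properly onto $S$ with connected fibers, so it is nonempty and connected.
\end{proof}

\section{The three fourfolds of a trivector}\label{fourfolds}

\subsection{The Hilbert square}

\begin{theorem}\label{thmT}
The morphism $\eta:T\to\Hilb^2(A)$ is an isomorphism.
\end{theorem}

\begin{proof}
By Lemma \ref{zmt}, it is enough to show that $T$ is nonempty and that $\eta$ is injective.

Apply \eqref{stable} to the span of three non-collinear points of $A$. We get $[p],[q]\in A$ such that $\omega(p,q,\cdot)\ne0$. Let $W_8$ be the kernel of this linear form, and let $W_2=\langle p,q\rangle\subset W_8$. The kernels of $\alpha_p$ and $\alpha_q$ both contain $W_2$, and by Lemma \ref{inA} they have codimension at most two in $W_8$. So their intersection contains a space $W_4\supset W_2$, and $(W_2,W_4,W_8)\in T$.

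Now let $t=(W_2,W_4,W_8)$ be any point of $T$. The scheme $\eta(t)$ determines its span $W_2$. We claim that
\begin{equation}\label{recoverT}
W_4=\sum_{[p]\in\PP(W_2)\setminus A}K_p,\qquad W_8=\{w\in W:\omega(W_2,W_4,w)=0\},
\end{equation}
which will prove injectivity. For $p\in W_2$, the map $w\mapsto\omega(p,w,\cdot)$ sends $W_4$ into the line $W_8^\perp$, so $\dim(K_p\cap W_4)\ge3$. If $[p]\notin A$, which excludes only finitely many points of $\PP(W_2)$, then $\dim K_p\le3$, and $K_p$ is a hyperplane of $W_4$. Suppose that these hyperplanes are all equal to one space $U$. Since $p\in K_p$, we get $W_2\subset U$ and $\omega(W_2,U,W)=0$. As $\wedge^2U=W_2\wedge U$, this contradicts \eqref{stable}. Hence they span $W_4$. Finally, $\omega(W_2,W_4,\cdot)$ is contained in the line $W_8^\perp$, and it is nonzero because these $K_p$ do not contain $W_4$. This gives the second formula.
\end{proof}

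\subsection{The Kummer fourfold and its nested version}

\begin{proposition}\label{constant}
The locus $Z$ is nonempty, and $s\circ\xi:Z\to A$ is constant.
\end{proposition}

\begin{proof}
By Theorem \ref{thmT} and Lemma \ref{overT}, $X$ is nonempty and connected. In particular $Z$ is nonempty. Being smooth, $X$ is an irreducible fourfold. The surjection $X\to T$ is then generically finite with connected fibers, hence birational.

So $(t,z)\mapsto s(\xi(z))$ defines a rational map from $T\simeq\Hilb^2(A)$ to $A$, and thus a symmetric rational map $A\times A\dashrightarrow A$. The latter must have the form $(P,Q)\mapsto g(P+Q)+c$, with $g$ an endomorphism of $A$ and $c\in A$. The identity $s(\xi(z))=g(s(\eta(t)))+c$ holds on a dense open subset of $X$, hence on all of $X$. By Lemma \ref{overZ},
\begin{equation}\label{affine}
s(\xi(z))=g(s(\zeta))+c\quad\text{for all }z\in Z\text{ and all }\zeta\subset\xi(z)\text{ of length two}.
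\end{equation}

Let $P$ be a point of $\xi(z)$. The local ring of $\xi(z)$ at $P$ has an ideal of length one, which defines a subscheme $\zeta$ with $s(\zeta)=s(\xi(z))-P$. So \eqref{affine} shows that $g$ takes the same value at all the points of $\xi(z)$. But any two points of $A$ lie on a common $\xi(z)$, because $X\to\Hilb^2(A)$ is surjective. Hence $g=0$, and \eqref{affine} becomes $s\circ\xi=c$.
\end{proof}

We move the origin of $A$ to a point $O$ such that $3O=c$. Then $s\circ\xi=O$, and we take $\KK$ and $\KN$ to be the fibers over $O$.

\begin{theorem}\label{thmZ}
The morphism $\xi:Z\to\KK$ is an isomorphism.
\end{theorem}

\begin{proof}
By Lemma \ref{zmt} and Proposition \ref{constant}, only injectivity remains to be checked. Let $z=(W_3,W_6,W_8)\in Z$. The scheme $\xi(z)$ determines its span $W_3$, and we have
\[W_8=\{w\in W:\omega(W_3,W_3,w)=0\},\qquad W_6=\sum_{[p]\in\PP(W_3)\setminus\xi(z)}\Ker\alpha_p.\]
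In the first formula, the right-hand side contains $W_8$, and it differs from $W$ by \eqref{stable}. The second formula follows from \eqref{kernel}: the vectors $m(p)$ span $W_6/W_3$, since $m_1,m_2,m_3$ are linearly independent by Lemma \ref{hb}. So $\xi(z)$ determines successively $W_3$, $W_8$ and $W_6$.
\end{proof}

\begin{theorem}\label{thmX}
The morphism $\eta\times\xi$ restricts to an isomorphism $X\simeq\KN$.
\end{theorem}

\begin{proof}
By Theorems \ref{thmT} and \ref{thmZ}, it identifies $X\subset T\times Z$ with a closed subscheme of $\Hilb^2(A)\times\KK$. Every point of this subscheme is a nested pair, and every nested pair occurs by Lemma \ref{overZ}. So it has the same points as $\KN$. Both schemes are smooth, hence they are equal.
\end{proof}

This completes the proof of the Theorem stated in the introduction.

\section{On the addition law of \texorpdfstring{$A$}{A}}\label{law}

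We conclude by recovering \cite[Proposition 6.1]{BMT}, with an explicit generality assumption. The origin $O$ is the one chosen above.

\begin{proposition}
Let $P=[p]$, $Q=[q]$, $R=[r]$ be points of $A$ such that the vectors $\omega(p,q,\cdot)$, $\omega(p,r,\cdot)$, $\omega(q,r,\cdot)$ are nonzero. Then $P+Q+R=O$ if and only if these three vectors are proportional.
\end{proposition}

\begin{proof}
The hypothesis forces the three points to be distinct. If their sum is $O$, then $\{P,Q,R\}=\xi(z)$ for some $z\in Z$ by Theorem \ref{thmZ}, and the three contractions vanish on the hyperplane $W_8$ of $z$.

Conversely, suppose that they have the same kernel $W_8$. By Lemma \ref{inA}, $P,Q,R\in D(W_8)$. The flag $t\in T$ with $\eta(t)=\{P,Q\}$ has $W_8$ as its hyperplane, so $D(W_8)$ meets the line $PQ$ only in $P$ and $Q$. Therefore $W_3=\langle p,q,r\rangle\subset W_8$ has dimension three, and $\omega(W_3,W_3,W_8)=0$.

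The forms $\alpha_p,\alpha_q,\alpha_r$ on $W_8/W_3$ have rank at most two, so they are supported on three lines of $\PP((W_8/W_3)^\vee)\simeq\PP^4$. Some line $L$ meets all three. Indeed, a hyperplane through the first two contains a point of the third, and in $\PP^3$ there is a line through any given point meeting two given lines. Let $W_6/W_3$ be the annihilator of $L$. Each of $\alpha_p,\alpha_q,\alpha_r$ is divisible by a linear form vanishing on $W_6$, so $\omega(W_3,W_6,W_6)=0$. Thus $z=(W_3,W_6,W_8)$ belongs to $Z$, and $\xi(z)=\{P,Q,R\}$ has sum $O$.
\end{proof}

We saw in the proof of Theorem \ref{thmT} that $\omega(p,q,\cdot)$ does not vanish identically on $A\times A$. The hypothesis therefore holds for a general triple, and also for a general triple with sum $O$.

\end{document}
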